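\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\def\R{\mathbb{R}}
\def\Rd{{\mathbb{R}^d}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\dv{\operatorname{div}}

\title{Probabilistic representation for the parabolic $p$-Laplace equation with $p>2$ and measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent solutions of $\partial_tu=\dv(|\nabla u|^{p-2}\nabla u)$ in $(0,\infty)\times\Rd$, starting from an arbitrary probability measure, as time marginal densities of solutions to the associated McKean--Vlasov equation. A probabilistically weak solution is obtained for all $p>p_d$, where $p_d<3$ in every dimension and $p_1=2$, and for all $p>2$ if $u$ is radial. For every $p>2$, without symmetry, the equation is solved with its drift integral taken as a principal value. Apart from the Barenblatt solutions, such a representation was known for $p\ge4$ and compactly supported Lipschitz initial densities. The main analytic tool is a scale invariant $L^1$ estimate for $\nabla(|\nabla u|^{p-2})$ up to time zero, with a constant independent of the initial measure.\\
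{\bf MSC Codes:} 35K92, 35B65, 35Q84, 60H10.\\
{\bf Keywords:} $p$-Laplace equation, McKean--Vlasov equation, measure data, second order regularity, superposition principle.
\end{abstract}

\section{Introduction}

Let $d\ge1$, $p>2$, and let $\mu$ be a probability measure on $\Rd$. We study the Cauchy problem
\begin{equation}\label{pde}
\partial_tu=\dv(|\nabla u|^{p-2}\nabla u)\ \mbox{ in }(0,\infty)\times\Rd,\qquad u(0)=\mu.
\end{equation}
With $a=|\nabla u|^{p-2}$, the equation formally takes the Fokker--Planck form $\partial_tu=\Delta(au)-\dv(u\nabla a)$. In the spirit of McKean \cite{McK}, this led Barbu, Rehmeier and R\"ockner \cite{BRR} to the stochastic equation
\begin{equation}\label{sde}
\begin{aligned}
dX(t)&=\nabla(|\nabla u|^{p-2})(t,X(t))\,dt+\sqrt2\,|\nabla u(t,X(t))|^{\frac{p-2}2}dW(t),\\
\mathcal L_{X(t)}&=u(t,x)dx\ \ (t>0),\qquad \mathcal L_{X(0)}=\mu.
\end{aligned}
\end{equation}
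A continuous adapted process $X$ and a Brownian motion $W$ on some stochastic basis form a {\it probabilistically weak solution} if $a\in L^1_{\rm loc}(0,\infty;W^{1,1}_{\rm loc})$, the integrated form of \eqref{sde} holds, and
\begin{equation}\label{int}
\E\int_0^T(a+|\nabla a|)(t,X(t))\,dt=\int_0^T\!\!\int_\Rd(a+|\nabla a|)u\,dxdt<\infty,\quad\forall T>0.
\end{equation}
By the superposition principle (\cite{Tre}, \cite{BR20}, \cite[Theorem 3.3]{BRR}), existence reduces to the weak differentiability of $a$ and the finiteness of the last integral.

For Dirac measures $\mu$, this was checked in \cite{BRR} from the explicit Barenblatt formula. The resulting process is studied further in \cite{BGRR} and \cite{Bra}, and other stochastic equations with the same marginals are found in \cite{ABR}. The work closest to ours is that of Barbu and R\"ockner \cite[Theorem 4.1]{BR}, who solve \eqref{sde} when $p\ge4$ and $\mu$ has a Lipschitz density with compact support. We extend their theorem in three directions (see Theorems \ref{t3} and \ref{t4}).
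\begin{itemize}
\item The initial law is any probability measure. It need not have a density, compact support or any moment.
\item A probabilistically weak solution exists for all $p>p_d$, where $p_d<3$ depends only on $d$. If $d=1$, or if $u$ is radial, it exists for all $p>2$.
\item For all $p>2$ and $d\ge1$, equation \eqref{sde} has a solution whose drift integral is a principal value, the excised set being $\{a\le\ep\}\cup\{t\le\ep\}$. We give a rate of convergence as $\ep\to0$.
\end{itemize}
The number $p_d$ is not explicit for $d\ge2$. For nonradial solutions with $2<p\le p_d$ we prove only the principal value statement, and \eqref{int} is left open. Uniqueness for \eqref{sde} is not addressed.

The exponent $3$ is the limit of $L^2$ theory. For the solution $(\frac p{p-1})^{p-1}t+|x_1|^{p/(p-1)}$, which shows that the second order estimates of Feng, Parviainen and Sarsa \cite{FPS} are sharp, one has $|\nabla a|=c|x_1|^{-1/(p-1)}$. This is not locally square integrable if $p\le3$. To pass below $3$, we interpolate their estimate with a bound for a small power of $a^{-1/4}|\nabla a|$, proved by a stopping time argument. In the one-dimensional and radial cases we count instead the oscillations of the gradient.

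Section \ref{s2} contains a covering of $\Rd$ which turns local estimates into global ones depending only on the mass. The second order estimates are proved in Section \ref{s3}, and the process is constructed in Section \ref{s4}.

\medskip\noindent{\bf Notations.} The norm of $L^s=L^s(\Rd)$ is $|\cdot|_s$, and $|E|$ is the Lebesgue measure of $E$. Balls are denoted $B_r(x)$, with $B_r=B_r(0)$, and $\mathcal C_r=(-r^2,0]\times B_r$. For a cube or box $Q$, $kQ$ is its concentric dilate. The symbols $\nabla$ and $*$ act in $x$ only, and $\varrho_n$ is the centered Gaussian density with covariance $I/n$. Unless stated otherwise, $c,C>0$ depend only on $d$ and $p$. We put
$$\beta=\frac1{d(p-2)+p}<\frac12,\qquad q=\frac p{p-2},\qquad a=|\nabla u|^{p-2},\qquad G=\{a>0\}.$$
As recalled below, $G$ is open and $u$ is smooth in $G$. We define $b=\nabla a$ in $G$ and $b=0$ outside $G$.

\section{The Cauchy problem \eqref{pde} with measure data}\label{s2}

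Let $S(t)$ be the contraction semigroup generated by the $p$-Laplacian in $L^2$ (see \cite[Section 2]{BR}). If $f\in L^2$ is a probability density, then so is $S(t)f$, and
\begin{equation}\label{semi}
|S(t)f|_\infty\le Ct^{-d\beta},\qquad t\mapsto t^{\frac1{p-2}}S(t)f\ \mbox{ is nondecreasing}.
\end{equation}
For conservation of mass and the first property see \cite{DH} and \cite[Chapter 11]{Vaz}. The second is due to B\'enilan and Crandall \cite{BC}.

By a {\it solution to \eqref{pde}} we mean a family of probability densities $u(t)\in L^2$, $t>0$, such that $u(t+s)=S(t)u(s)$ for $s,t>0$ and $u(t,x)dx\to\mu$ weakly as $t\to0$. If $\mu=u_0dx$ with $u_0\in L^2$, the solution $S(t)u_0$ considered in \cite{BR} is of this type. Our results apply to every solution, so uniqueness for measure data is not needed. Each solution inherits \eqref{semi}. For $\lambda>0$, the function
\begin{equation}\label{scale}
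u^\lambda(t,x)=\lambda^{d\beta}u(\lambda t,\lambda^\beta x)
\end{equation}
is again a solution, with a dilated initial measure and with coefficient $a^\lambda(t,x)=\lambda^{1-2\beta}a(\lambda t,\lambda^\beta x)$.

We shall use the following known regularity results.

\begin{proposition}\label{reg}
Let $u$ be a local weak solution of the equation in \eqref{pde} in a neighborhood of $\mathcal C_1$. Then $u$ and $\nabla u$ are continuous and, for some $\alpha=\alpha(d,p)\in(0,1)$, the following hold.
\begin{itemize}
\item[\rm(i)] If $|u|\le M$ in $\mathcal C_1$, then $\|u\|_{C^\alpha(\mathcal C_{1/2})}+\|\nabla u\|_{C^\alpha(\mathcal C_{1/2})}\le C(d,p,M)$.
\item[\rm(ii)] If $|\nabla u|\le1$ in $\mathcal C_1$, then $\|\nabla u\|_{C^\alpha(\mathcal C_{1/2})}\le C$. In this estimate, $\alpha$ and $C$ can be chosen independent of $p\in[\frac52,3]$.
\end{itemize}
\end{proposition}

See \cite{DF} and \cite[Chapters III, VIII, IX]{DiB}. For the uniformity in (ii) we refer to the gradient H\"older estimate of \cite{OSS} for the $\varphi$-Laplace system. Its constants depend on $\varphi$ only through growth and continuity parameters, which can be taken the same for all $\varphi(s)=s^p/p$, $p\in[\frac52,3]$. This uniformity is used only for nonradial solutions with $d\ge2$ and $p_d<p<3$.

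By difference quotients and Schauder theory, $u\in C^\infty(G)$. Moreover, there is $m=m(d,p)>0$ such that, in the situation of (ii),
\begin{equation}\label{sch}
|\nabla^2u(0,0)|+|\nabla^3u(0,0)|\le Ck^{-m}\quad\mbox{if }k=|\nabla u(0,0)|>0.
\end{equation}
Indeed, let $r=ck^{p-2+1/\alpha}$. By (ii), the gradient of the solution $(kr)^{-1}u(k^{2-p}r^2t,rx)$ has H\"older seminorm at most $\frac14$ in $\mathcal C_1$, and so its modulus lies in $[\frac12,\frac32]$. The interior Schauder estimates for uniformly parabolic equations then give \eqref{sch}.

The next lemma takes the place of compactness of the support.

\begin{lemma}\label{whit}
Let $u$ be a solution to \eqref{pde}. There is a family $\mathcal W$ of disjoint dyadic cubes $D\subset\Rd$, with sides $r_D\le C$, such that $u(t)$ and $\nabla u(t)$ vanish outside their union for $t\le4$, and
\begin{gather}
u\le Cr_D^q,\quad|\nabla u|\le Cr_D^{q-1},\quad a\le Cr_D^2\quad\mbox{on }[\tfrac12,4]\times4D,\label{w1}\\
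r^{q+d}\,\#\{D\in\mathcal W;\ r_D=r\}\le C,\quad\forall r>0.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Call a dyadic cube $D$ high if $\sup_{3D}u(4,\cdot)>r_D^q$. By \eqref{semi}, high cubes have $r_D\le C$. Let $\mathcal W$ consist of the maximal ones. They cover $\{u(4,\cdot)>0\}$. Outside this set, $u(t)=0$ for $t\le4$ by \eqref{semi}, and $\nabla u(t)=0$ because $u(t)$ is nonnegative and $C^1$.

Let $D\in\mathcal W$ and $r=r_D$. Its parent $\hat D$ is not high, and $5D\subset3\hat D$. Hence, by \eqref{semi}, $u\le Cr^q$ on $[\frac14,4]\times5D$. The function $r^{-q}u(t,rx)$ solves the same equation, so Proposition \ref{reg}(i) gives \eqref{w1}; note that $(q-1)(p-2)=2$. Since $u(4,\cdot)>r^q$ at a point of $3D$, the gradient bound yields $\int_{4D}u(4,x)dx\ge cr^{q+d}$. For fixed $r$ the cubes $4D$ have bounded overlap, and $|u(4)|_1=1$. This proves \eqref{w2}.
\end{proof}

\begin{theorem}\label{t2}
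For each probability measure $\mu$, problem \eqref{pde} has a solution, which can be chosen radial if $\mu$ is radial. Every solution satisfies, for all $t,T,\ep>0$,
\begin{gather}
|a(t)|_\infty\le Ct^{2\beta-1},\label{abound}\\
\int_0^T\!\!\int_\Rd a|\nabla u|\,dxdt\le CT^\beta,\qquad
\int_0^T\!\!\int_\Rd(a\wedge\ep)|\nabla u|\,dxdt\le C\sqrt{\ep T}.\label{flux}
\end{gather}
\end{theorem}

Existence for measure data and bounds such as \eqref{abound} go back to \cite{DH}. We include the short proof.

\begin{proof}
Lemma \ref{whit} gives $|a(1)|_\infty\le C$, and \eqref{abound} follows by \eqref{scale}. For $\ep\in(0,\infty]$, the lemma also gives
$$\int_1^2\!\!\int_\Rd(a\wedge\ep)|\nabla u|\le C\sum_{D\in\mathcal W}(r_D^2\wedge\ep)r_D^{q+d-1}\le C\sum_{r=2^j\le C}\Big(r\wedge\frac\ep r\Big)\le C(1\wedge\sqrt\ep).$$
By \eqref{scale}, the same integral over $(\lambda,2\lambda)\times\Rd$ is at most $C(\lambda^\beta\wedge\sqrt{\ep\lambda})$. Summing over $\lambda=2^{-j}T$, $j\ge1$, we get \eqref{flux}.

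For existence, apply these bounds to the solutions $v_n(t)=S(t)(\varrho_n*\mu)$. By \eqref{flux},
\begin{equation}\label{init}
\Big|\int_\Rd\varphi\,(v_n(t)-\varrho_n*\mu)\,dx\Big|\le Ct^\beta|\nabla\varphi|_\infty,\quad\forall\varphi\in C_0^\infty(\Rd).
\end{equation}
Thus, for each $t>0$, the sequence $v_n(t)$ is tight. It is also uniformly bounded and uniformly Lipschitz, hence relatively compact in $L^1\cap L^2$. A subsequence converges at all times $1/j$ and therefore, by contractivity, at all $t>0$. The limit is a family of probability densities with $u(t+s)=S(t)u(s)$, and it attains $\mu$ by \eqref{init}. The construction preserves radial symmetry.
\end{proof}

\section{Second order estimates for solutions to \eqref{pde}}\label{s3}

\begin{theorem}\label{t3}
For each $d\ge1$ there is $p_d\in[2,3)$, with $p_1=2$, having the following property. Let $p>2$, let $\mu$ be a probability measure and let $u$ be a solution to \eqref{pde}. Assume that
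\begin{equation}\label{H}
p>p_d,\quad\mbox{or}\quad u(t,\cdot)\mbox{ is radial for all }t>0.
\end{equation}
Then $|\nabla u|^{p-2}\in L^1(0,T;W^{1,1}_{\rm loc})$, its weak gradient is $b$, and
\begin{gather}
\int_0^T\!\!\int_\Rd|\nabla(|\nabla u|^{p-2})|\,u\,dxdt\le CT^\beta,\label{main1}\\
\int_0^T\!\!\int_{B_R(y)}|\nabla(|\nabla u|^{p-2})|\,dxdt\le CT^\beta(R+T^\beta)^d,\label{main2}
\end{gather}
for all $T,R>0$ and $y\in\Rd$, where $C=C(d,p)$.
\end{theorem}

A {\it box} is a set $Q=[t_0,t_0+\tau)\times(x_0+[0,r)^d)$. We write $r_Q=r$ and $\Lambda_Q=r^2/\tau$. We call $Q$ {\it admissible} if $u$ solves the equation near the closure of $3Q$ and $a\le\Lambda_Q$ on $3Q$. The substitution
$$\tilde u(t,x)=r^{-1}\Lambda_Q^{-\frac1{p-2}}u(t_0+\tau t,x_0+rx)$$
preserves the equation, divides $a$ by $\Lambda_Q$, and divides $b$ by $\Lambda_Q/r$. It turns an admissible box $Q$ into the admissible box $K=[0,1)^{d+1}$. We refer to this as normalizing $Q$. Theorem \ref{t3} will follow from a local estimate.

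\begin{proposition}\label{loc}
Under \eqref{H}, every admissible box $Q$ satisfies
$$\int_Q|b|\,dxdt\le C|Q|\Lambda_Q/r_Q.$$
\end{proposition}

The proof rests on three lemmas, which hold for local weak solutions and all $p>2$. The first is a form of the main estimate of \cite{FPS}.

\begin{lemma}\label{energy}
If $K$ is admissible and $\kappa>\frac{3-p}{p-2}$, then $\int_{K\cap G}a^\kappa|b|^2dxdt\le C(d,p,\kappa)$.
\end{lemma}

\begin{proof}
Let $\sigma=\min\{1,\kappa(p-2)+p-3\}>0$. In $G$, the function $w=\partial_iu$ solves $w_t=\dv(A\nabla w)$, where $A$ is symmetric and $aI\le A\le(p-1)aI$. For $\delta>0$, let $\Psi$ be the even function with $\Psi(0)=0$ and $\Psi'(s)=(s^\sigma-\delta^\sigma)^+$ for $s\ge0$. Fix a smooth cutoff $\zeta$, equal to $1$ on $K$ and supported in the interior of $3K$. Then $\Psi'(w)\zeta^2$ is Lipschitz with compact support in $G$, and so
$$\int\zeta^2\Psi''(w)A\nabla w\cdot\nabla w=\int\Psi(w)\,\partial_t\zeta^2-2\int\zeta\,\Psi'(w)A\nabla w\cdot\nabla\zeta.$$
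On $[-1,1]$ we have $\Psi\le1$ and $(\Psi')^2\le\Psi''/\sigma$. By Young's inequality, the left side is therefore bounded independently of $\delta$. Now $\Psi''(w)\ge\sigma|\nabla u|^{\sigma-1}$ where $|w|>\delta$, and $\nabla w=0$ a.e.\ in $G\cap\{w=0\}$. Letting $\delta\to0$ and summing over $i$, we obtain
$$\int_{K\cap G}|\nabla u|^{p-3+\sigma}|\nabla^2u|^2dxdt\le C(d,p,\sigma).$$
Since $|\nabla u|\le1$, the integrand is at least $(p-2)^{-2}a^\kappa|b|^2$.
\end{proof}

The next lemma gains a negative power of $a$, at the price of a small exponent of integrability.

\begin{lemma}\label{small}
There is $\theta=\theta(d,p)\in(0,\frac12]$, which can be chosen independent of $p\in[\frac52,3]$, such that
$$\int_{K\cap G}\big(a^{-1/4}|b|\big)^\theta dxdt\le C$$
whenever $K$ is admissible.
\end{lemma}

\begin{proof}
Set $L=20(d+1)$ and $\Phi(Q)=|Q|(\Lambda_Q^{3/4}/r_Q)^\theta$.

\begin{claim}\label{c1}
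For small $\theta>0$ there is $\gamma<1$ such that every admissible box $Q$ is the disjoint union of a possibly empty set $E_Q$, on which $a\ge\frac12L^{-3}\Lambda_Q$, and finitely many admissible boxes $Q'$ with $\sum\Phi(Q')\le\gamma\Phi(Q)$.
\end{claim}

To prove the claim, we normalize $Q$ to $K$, so that $\Phi(Q)=1$. Note that every box $Q'\subset K$ with $\Lambda_{Q'}=1$ is admissible, since $3Q'\subset3K$.

Suppose first that $a\le L^{-3}$ on $K$. Take $E_K=\emptyset$ and divide $K$ into boxes of side $L^{-2}$ and duration $L^{-1}$. They have $\Lambda_{Q'}=L^{-3}$. Those with $3Q'\subset K$ are admissible and satisfy $\Phi(Q')=L^{-\theta/4}|Q'|$. The others have total measure at most $2/L+2d/L^2\le\frac1{10}$. We cut each of the latter in time into $L^3$ equal boxes. The new boxes have $\Lambda_{Q'}=1$, so they are admissible, and $\Phi(Q')=L^{2\theta}|Q'|$. Hence
\begin{equation}\label{g1}
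\sum\Phi(Q')\le\tfrac9{10}L^{-\theta/4}+\tfrac1{10}L^{2\theta}.
\end{equation}
At $\theta=0$ the right side equals $1$ and has derivative $-\frac1{40}\log L$. It is thus less than $1$ for small $\theta>0$.

Suppose next that $a(z)>L^{-3}$ for some $z\in K$. By Proposition \ref{reg}(ii), there is an integer $N=N(d,p)\ge2$, independent of $p\in[\frac52,3]$, such that $a$ oscillates by at most $\frac12L^{-3}$ on each box in $K$ of side $N^{-1}$ and duration $N^{-2}$. Divide $K$ into $N^{d+2}$ such boxes and let $E_K$ be the one containing $z$. The others are admissible, and
\begin{equation}\label{g2}
\sum\Phi(Q')=(1-N^{-d-2})N^\theta,
\end{equation}
which is also less than $1$ for small $\theta$. Claim \ref{c1} follows, with $\gamma$ the larger of the right sides of \eqref{g1} and \eqref{g2}.

We now apply the claim repeatedly, starting from $K$. The boxes of the $n$th generation $\mathcal G_n$ satisfy $\sum_{Q\in\mathcal G_n}\Phi(Q)\le\gamma^n$. If $Q\in\mathcal G_n$ meets $\{a>\delta\}$, then $\Lambda_Q>\delta$ and $r_Q\le1$, so that $|Q|\le\delta^{-3\theta/4}\Phi(Q)$. The total measure of these boxes tends to $0$ as $n\to\infty$. Consequently, the sets $E_Q$ of all generations cover $K\cap G$ up to a null set.

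After normalizing $Q$, we have $\frac12L^{-3}\le a\le1$ on $E_Q$, and Lemma \ref{energy} bounds the integral of $|b|^2$ over this set. In the original variables this gives $\int_{E_Q}(a^{-1/4}|b|)^\theta\le C\Phi(Q)$. The sum over all $Q$ is at most $C/(1-\gamma)$.
\end{proof}

\begin{lemma}\label{oned}
Let $u$ solve the equation near $[-2,0]\times\overline B_4(x_0)$, with $|\nabla u|\le1$ on this set. Assume that $d=1$, or that $u$ is radial and $|x_0|\ge5$. Then $\int_{B_1(x_0)}|b(0,x)|dx\le C$.
\end{lemma}

\begin{proof}
In this proof $x$ is a real variable. If $d=1$, put $U(t,x)=u(t,x_0+x)$ and $\omega=1$. If $d\ge2$, put $R=|x_0|$, $U(t,x)=u(t,(R+x)x_0/R)$ and $\omega(x)=(\frac{R+x}{2R})^{d-1}$. In both cases $U_t=\omega^{-1}(\omega|U_x|^{p-2}U_x)_x$. On $\Omega=[-1,0]\times[-3,3]$, the function $v=\omega^{1/(p-1)}U_x$ is continuous and $|v|\le1$. Where $v\ne0$, it is smooth and, using \eqref{sch},
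\begin{equation}\label{veq}
v_t=(p-1)\,\omega^{\frac1{p-1}}\big(\omega^{-1}|v|^{p-2}v_x\big)_x,\qquad|v_{xx}|\le C|v|^{-m}.
\end{equation}
The functions $\omega^{\pm1}$ and their derivatives are bounded independently of $R$. Also, $a=\omega^{-\frac{p-2}{p-1}}|v|^{p-2}$, and every sphere meets $B_1(x_0)$ in a set of area at most $C$. It therefore suffices to bound the integral of $|v|^{p-3}|v_x|$ at $t=0$ over $[-1,1]\cap\{v\ne0\}$. By symmetry, we consider only $\{v>0\}$.

The set where $|v_x|\le v$ contributes at most $2$. By the area formula, the rest contributes $\int_0^1\ell^{p-3}N(\ell)d\ell$, where $N(\ell)$ is the number of $x\in[-1,1]$ with $v(0,x)=\ell$ and $|v_x(0,x)|>\ell$. Since $p>2$, the lemma follows once we show that
\begin{equation}\label{count}
N(\ell)\le C\ell^{-\frac{p-2}2}\log^3(2/\ell),\quad0<\ell<1.
\end{equation}
Fix $\ell$ and let $\delta=c\ell^{m+2}$, with $c$ small. By the bound on $v_{xx}$, each point counted by $N(\ell)$ is an endpoint of a component of $\{v(0,\cdot)>\ell\}$ which contains some $y\in[-2,2]$ with $v(0,y)\ge\ell+\delta$. Call such intervals tall. There are at least $N(\ell)/2$ of them. As $|\Omega|=6$, \eqref{count} results from the following claim.

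\begin{claim}\label{c2}
Distinct tall intervals lie in distinct components of $\Omega\cap\{v>\ell\}$. Each of these components has area at least $c\,\ell^{(p-2)/2}\log^{-3}(2/\ell)$.
\end{claim}

Suppose that two tall intervals lie in the same component. Join them by a simple polygonal arc $\Gamma\subset\Omega\cap\{v>\ell\}$ lying in $\{t<0\}$ except for its endpoints. Together with the segment between these endpoints, $\Gamma$ bounds a closed region $\Sigma\subset\Omega$. The compact set $\Sigma\cap\{v\le\ell\}$ meets that segment, so it has a point $z$ of least time. Since $z\notin\Gamma$, a small backward cylinder with vertex $z$ lies in $\Sigma$. In this cylinder, $v>\ell$ at all times before that of $z$. Thus $v$ attains its minimum $\ell>0$ over the cylinder at $z$, contrary to the strong minimum principle for \eqref{veq}.

Next, let $O$ be the component containing a tall interval, and let $w=(v-\ell)1_O$, which is continuous on $\Omega$. Choose an integer $1\le J\le C\log(2/\ell)$ with $2^J\delta>1$. For $z=(t,x)\in O$, put
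$$P(z)=[t-J^{-2},t]\times[x-r,x+r],\qquad r=J^{-1}v(z)^{\frac{p-2}2}\le J^{-1}.$$
Start at $z=(0,y)$, where $w\ge\delta$, and move to a point of $P(z)$ where $w>2w(z)$ as long as there is one. Since $w\le1$, there are at most $J-1$ moves, and all the rectangles involved stay in $\Omega$. We arrive at $z\in O$ such that $w\le2w(z)$ on $P=P(z)$.

On the part of $P$ where $\tilde w=(w-\frac12w(z))^+$ is positive, we have $\frac12v(z)\le v\le2v(z)$. Hence, after $P$ is mapped onto the unit cylinder, \eqref{veq} shows that $\tilde w$ is a weak subsolution of a linear equation in divergence form whose ellipticity constants and first order coefficient are controlled by $d$ and $p$. The local maximum estimate for subsolutions \cite[Chapter VI]{Lie} gives
$$\tfrac12w(z)\le C\Big(\frac1{|P|}\int_P\tilde w^2\Big)^{1/2}\le Cw(z)\Big(\frac{|O|}{|P|}\Big)^{1/2}.$$
So $|O|\ge c|P|\ge cJ^{-3}\ell^{(p-2)/2}$, which proves Claim \ref{c2}.
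\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
We normalize $Q$ to $K$. Let $\theta$ be given by Lemma \ref{small} and let $\kappa=\frac\theta{4(1-\theta)}\in(0,\frac14]$. By H\"older's inequality,
$$\int_K|b|\le\Big(\int_{K\cap G}(a^{-1/4}|b|)^\theta\Big)^{\frac1{2-\theta}}\Big(\int_{K\cap G}a^\kappa|b|^2\Big)^{\frac{1-\theta}{2-\theta}}.$$
By Lemmas \ref{energy} and \ref{small}, the right side is at most $C$ provided that $\kappa>\frac{3-p}{p-2}$, that is, $p>2+\frac1{1+\kappa}$. This always holds for $p\ge3$. For $p\in[\frac52,3]$ we can use a single value $\kappa=\kappa_d$. Hence, for $d\ge2$, the estimate holds for all
$$p>p_d:=2+\frac1{1+\kappa_d}\in\big[\tfrac{14}5,3\big).$$

If $d=1$, Lemma \ref{oned}, rescaled to balls of radius $\frac15$, gives $\int_0^1|b(t,x)|dx\le C$ for each $t\in[0,1]$ and all $p>2$.

Finally, let $d\ge2$ and let the normalized solution be radial about a point $y$. For $x_0\in[0,1]^d\setminus\{y\}$, put $s=\frac15\min\{1,|x_0-y|\}$. Lemma \ref{oned}, applied to $s^{-1}u(t+s^2\,\cdot\,,y+s\,\cdot\,)$, yields
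$$\int_{B_s(x_0)}|b(t,x)|dx\le Cs^{d-1},\quad t\in[0,1].$$
The part of $[0,1]^d$ where $|x-y|\ge1$ is covered by at most $C$ such balls. So is the part where $2^{-j-1}\le|x-y|<2^{-j}$, for each $j\ge0$. Since $\sum_j2^{-j(d-1)}<\infty$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Divide $[1,2)$ into $N\ge2$ equal intervals $I$, where $N$ exceeds the constant in \eqref{w1}. Then $I\times D$ is admissible for every $D\in\mathcal W$, and Proposition \ref{loc} gives $\int_1^2\int_D|b|\le Cr_D^{d+1}$. By Lemma \ref{whit},
$$\int_1^2\!\!\int_\Rd u|b|\,dxdt\le C\sum_{D\in\mathcal W}r_D^{q+d+1}\le C\sum_{r=2^j\le C}r\le C.$$
Using unit cubes and \eqref{abound}, we get in the same way $\int_1^2\int_{B_R(y)}|b|\le C(R+1)^d$. The scaling \eqref{scale} preserves \eqref{H}, and so
$$\int_\lambda^{2\lambda}\!\!\int_\Rd u|b|\le C\lambda^\beta,\qquad\int_\lambda^{2\lambda}\!\!\int_{B_R(y)}|b|\le C\lambda^\beta(R+\lambda^\beta)^d.$$
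Summing over $\lambda=2^{-j}T$, $j\ge1$, gives \eqref{main1} and \eqref{main2} with $b$ in place of the weak gradient. The functions $(a-\ep)^+$ are locally Lipschitz for $t>0$, with gradient $b1_{\{a>\ep\}}$. By \eqref{abound} and dominated convergence, they converge to $a$ in $L^1(0,T;W^{1,1}(B_R))$ as $\ep\to0$, and $\nabla a=b$.
\end{proof}

\begin{remark}\rm
The power $T^\beta$ in \eqref{main1} is optimal: the Barenblatt solution is invariant under \eqref{scale}, so for it the left side equals $cT^\beta$. For compactly supported data, \eqref{main2} and the finite speed of propagation give $\nabla a\in L^1((0,T)\times\Rd)$. This was proved in \cite[Theorem 3.1]{BR} for $p\ge4$ and Lipschitz data, with a bound involving $|\nabla u_0|_2$.

The two cases in Claim \ref{c1} are modeled on the degenerate and nondegenerate alternatives of \cite{DF}, and Lemma \ref{small} is in the spirit of the $W^{2,\ep}$ estimates in \cite{CC}. The first half of Claim \ref{c2} is the classical Sturm argument (see \cite{Mat}). The point selection in its second half is familiar from proofs of the Harnack inequality.
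\end{remark}

\section{The probabilistic representation}\label{s4}

For $\ep>0$, define the truncated drift
$$b_\ep(t,x)=b(t,x)\,1_{\{t>\ep,\ a(t,x)>\ep\}}.$$
It is bounded, by \eqref{abound} and a rescaling of \eqref{sch}. For $t>\ep$ it is the gradient of the Lipschitz function $(a(t,\cdot)-\ep)^+$. Our main result is the following.

\begin{theorem}\label{t4}
Let $d\ge1$, $p>2$, let $\mu$ be any probability measure on $\Rd$, and let $u$ be a solution to \eqref{pde}. On some stochastic basis there are a $d$-dimensional Brownian motion $W$ and a continuous adapted process $X$ such that
$$\mathcal L_{X(0)}=\mu,\qquad\mathcal L_{X(t)}=u(t,x)dx,\quad\forall t>0,$$
and the following hold.
\begin{itemize}
\item[\rm(i)] $X$ solves \eqref{sde} with a principal value drift. More precisely, for all $T,\ep>0$,
\begin{multline}\label{pv}
\E\sup_{t\le T}\Big|X(t)-X(0)-\int_0^tb_\ep(s,X(s))ds\\
-\sqrt2\int_0^t|\nabla u(s,X(s))|^{\frac{p-2}2}dW(s)\Big|\le C\big(\ep^\beta+\sqrt{\ep T}\big).
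\end{multline}
\item[\rm(ii)] If \eqref{H} holds, in particular if $p\ge3$, or $d=1$, or $u$ is radial, then $(X,W)$ is a probabilistically weak solution to \eqref{sde}. The expectation in \eqref{int} is at most $C(T^\beta+T^{2\beta})$.
\end{itemize}
\end{theorem}

We shall use the superposition principle \cite[Theorem 2.5]{Tre} in the following form. Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures solving $\partial_t\nu=\Delta(h\nu)-\dv(F\nu)$ in distributions, where $h\ge0$ and $F$ are Borel and $\int_0^T\int(h+|F|)d\nu_tdt<\infty$. Then there is a continuous process with marginals $\nu_t$ which solves the martingale problem for $h\Delta+F\cdot\nabla$.

Without \eqref{H} we cannot apply this to $u$ with the drift $b$, so we first mollify, as in \cite{Fig} and \cite{Tre}. Put $u_n(t)=\varrho_n*u(t)>0$, $u_n(0)=\varrho_n*\mu$, and
$$[f]_n=\frac{\varrho_n*(fu)}{u_n},\qquad V_n[f]=\frac{\nabla([f]_nu_n)}{u_n}.$$
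By Jensen's inequality, for each $k\ge0$,
\begin{equation}\label{jen}
\int_\Rd(|[f]_n|-k)^+u_n\,dx\le\int_\Rd(|f|-k)^+u\,dx.
\end{equation}
Let $\xi=\nabla u/u$ where $u>0$, and $\xi=0$ elsewhere, so that $\xi u=\nabla u$. Convolving \eqref{pde} with $\varrho_n$, we obtain
\begin{equation}\label{fpn}
\partial_tu_n=\Delta([a]_nu_n)-\dv(F_nu_n),\qquad F_n=V_n[a]-[a\xi]_n.
\end{equation}
For $0\le g\le a$ we have $\int|V_n[g]|u_ndx\le|\nabla\varrho_n|_1|a(t)|_\infty$. So \eqref{abound}, \eqref{flux} and \eqref{jen} give the integrability required by the superposition principle. Hence there is a continuous process $X_n$ on $[0,n]$, with marginals $u_n(t,x)dx$, such that
$$M_n(t)=X_n(t)-X_n(0)-\int_0^tF_n(s,X_n(s))ds$$
is a martingale with $\langle M_n^i,M_n^j\rangle_t=2\delta_{ij}\int_0^t[a]_n(s,X_n(s))ds$. All processes with index $n$ are kept constant after time $n$. For $\ep\in(0,\infty]$, set
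$$Y_n^\ep(t)=\int_0^tV_n[a\wedge\ep](s,X_n(s))ds.$$
The next lemma bounds $Y_n^\ep$ without using any derivative of $a$. It adapts the Feynman--Kac estimate for additive functionals of stationary processes (see \cite[Appendix 1]{KL}) to time dependent marginals.

\begin{lemma}\label{exp}
For $0\le s<t\le n$, $\nu\in\R$ and $1\le i\le d$,
$$\E\exp\big(\nu\,(Y_n^\ep(t)-Y_n^\ep(s))_i\big)\le\exp\Big(\nu^2\int_s^t|a(r)\wedge\ep|_\infty dr\Big).$$
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $s>0$. Let $g=a\wedge\ep$, let $V$ be the $i$th component of $V_n[g]$, and let $\mathcal A=[a]_n\Delta+F_n\cdot\nabla$. By \eqref{semi} and Proposition \ref{reg}(i), $u$ and $\nabla u$ are bounded and uniformly H\"older continuous on $[s,t]\times\Rd$. So $u_n$, $[a]_n$, $F_n$, $V$ and their spatial derivatives are locally H\"older continuous there, and \eqref{fpn} holds classically. Moreover, $[a]_n>0$, because $a(r)u(r)\not\equiv0$ for a $C^1$ probability density $u(r)$.

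Take $\zeta\in C_0^\infty(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{R/2}$. By Schauder theory \cite[Chapter V]{Lie}, there is $\phi\in C^{1,2}([s,t]\times\overline B_R)$ with
$$\partial_r\phi+\mathcal A\phi+\nu V\phi=0,\qquad\phi=0\mbox{ on }\partial B_R,\qquad\phi(t)=\zeta.$$
Let $e(r)=\int_{B_R}\phi^2(r)u_n(r)dx$. By It\^o's formula and the Cauchy--Schwarz inequality,
\begin{multline}\label{fk}
\E\Big[\zeta(X_n(t))\exp\Big(\nu\int_s^tV(r,X_n(r))dr\Big);\ \sup_{[s,t]}|X_n|<R\Big]\\
=\int_{B_R}\phi(s)u_n(s)dx\le e(s)^{1/2}.
\end{multline}
Both $\phi^2$ and its gradient vanish on $\partial B_R$. Using \eqref{fpn}, $Vu_n=\partial_i([g]_nu_n)$ and $[g]_n\le[a]_n$, we therefore get
\begin{align*}
e'(r)&=\int_{B_R}\big(2\phi\,\partial_r\phi+\mathcal A(\phi^2)\big)u_ndx
=\int_{B_R}\big(2[a]_n|\nabla\phi|^2+4\nu[g]_n\phi\,\partial_i\phi\big)u_ndx\\
&\ge-2\nu^2\int_{B_R}[g]_n\phi^2u_ndx\ge-2\nu^2|g(r)|_\infty e(r).
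\end{align*}
As $e(t)\le1$, this gives $e(s)\le\exp(2\nu^2\int_s^t|g(r)|_\infty dr)$. It remains to let $R\to\infty$ in \eqref{fk} and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
{\it Step 1: uniform estimates.} By \eqref{abound}, $\int_s^t|a(r)|_\infty dr\le C(t-s)^{2\beta}$. Lemma \ref{exp} and the Burkholder--Davis--Gundy inequality thus give, for all $k\ge2$ and $\ep<\infty$,
\begin{equation}\label{mom}
\begin{gathered}
\E|Y_n^\infty(t)-Y_n^\infty(s)|^k+\E|M_n(t)-M_n(s)|^k\le C_k(t-s)^{k\beta},\\
\E|Y_n^\ep(t)-Y_n^\ep(s)|^k\le C_k(\ep(t-s))^{k/2}.
\end{gathered}
\end{equation}
Kolmogorov's continuity estimate, with $k>1/\beta$, then yields
\begin{equation}\label{sup}
\E\sup_{t\le T}|Y_n^\infty(t)|\le CT^\beta,\qquad\E\sup_{t\le T}|Y_n^\ep(t)|\le C\sqrt{\ep T}.
\end{equation}
For $t>\ep$ and $g=(a-\ep)^+$ we have $\nabla(gu)=(b_\ep+g\xi)u$, and so $V_n[g]-[g\xi]_n=[b_\ep]_n$. Consequently,
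$$F_n-[b_\ep]_n=\begin{cases}V_n[a]-[a\xi]_n,&t\le\ep,\\ V_n[a\wedge\ep]-[(a\wedge\ep)\xi]_n,&t>\ep.\end{cases}$$
We integrate along $X_n$. The terms containing $V_n$ are bounded by \eqref{sup}, and the others by \eqref{jen} and \eqref{flux}. For $n\ge T$ this gives
\begin{equation}\label{pvn}
\E\sup_{t\le T}\Big|X_n(t)-X_n(0)-M_n(t)-\int_0^t[b_\ep]_n(s,X_n(s))ds\Big|\le C(\ep^\beta+\sqrt{\ep T}).
\end{equation}

{\it Step 2: tightness.} We have $X_n=X_n(0)+M_n+Y_n^\infty-Z_n$, where $Z_n(t)=\int_0^t[a\xi]_n(s,X_n(s))ds$. The laws of $X_n(0)$ converge to $\mu$, and those of $M_n$ and $Y_n^\infty$ are tight by \eqref{mom}. By \eqref{jen}, for all $k,h>0$,
$$\E\sup_{s,t\le T,\ |t-s|\le h}|Z_n(t)-Z_n(s)|\le kh+\int_0^T\!\!\int_\Rd(|a\xi|-k)^+u\,dxdt.$$
The last integral tends to $0$ as $k\to\infty$, by \eqref{flux}. So the laws of $Z_n$ are tight as well. Along a subsequence, $(X_n,M_n)$ converges in law in $C([0,\infty);\R^{2d})$ to a pair $(X,M)$. Since $u_n(t)\to u(t)$ in $L^1$ for $t>0$, $X$ has the required marginals.

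{\it Step 3: passage to the limit.} Let $f$ be Borel, with $fu\in L^1((0,T)\times\Rd)$. We claim that
\begin{equation}\label{conv}
\Big(X_n,M_n,\int_0^\cdot[f]_n(s,X_n(s))ds\Big)\to\Big(X,M,\int_0^\cdot f(s,X(s))ds\Big)
\end{equation}
in law on $[0,T]$. This is clear if $[f]_n$ and $f$ are both replaced by a function $\tilde f\in C_0^\infty((0,T)\times\Rd)$. In the norm $\E\sup_{t\le T}|\cdot|$, the replacement changes the right side by at most $\eta=\int_0^T\int|f-\tilde f|u\,dxdt$. By \eqref{jen}, it changes the left side by at most
$$\eta+\int_0^T\!\!\iint\varrho_n(x-y)|\tilde f(t,y)-\tilde f(t,x)|u(t,y)\,dydxdt\le\eta+\frac{CT}{\sqrt n}\sup|\nabla\tilde f|.$$
Since $\eta$ can be made arbitrarily small, \eqref{conv} follows.

Take first $f=a$. By \eqref{conv} and the moment bounds \eqref{mom}, $M$ is a continuous martingale for the filtration generated by $(X,M)$, with $\langle M^i,M^j\rangle_t=2\delta_{ij}\int_0^ta(s,X(s))ds$. Extend the probability space by an independent Brownian motion $W'$ and set
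$$dW=1_{\{a>0\}}(2a)^{-1/2}dM+1_{\{a=0\}}dW',\qquad a=a(t,X(t)).$$
By L\'evy's theorem, $W$ is a Brownian motion, and $M=\int_0^\cdot\sqrt{2a(s,X(s))}\,dW(s)$. Take next $f=b_\ep$. Then \eqref{pvn}, \eqref{conv} and Fatou's lemma give \eqref{pv}, which proves (i).

Finally, assume \eqref{H}. By Theorem \ref{t3}, $b$ is the weak gradient of $a$ and $\E\int_0^T|b(t,X(t))|dt\le CT^\beta$. By \eqref{abound}, $\E\int_0^Ta(t,X(t))dt\le CT^{2\beta}$. Since $|b_\ep|\le|b|$ and $b_\ep\to b$ pointwise, we may let $\ep\to0$ in \eqref{pv} by dominated convergence. This proves (ii).
\end{proof}

\begin{remark}\rm
Part (i) is analogous to Fukushima's decomposition for symmetric diffusions in divergence form \cite{FOT}, where the drift need not have finite variation. Hypothesis \eqref{H} enters part (ii) only through Proposition \ref{loc}. A proof of that local estimate for $2<p\le p_d$ would therefore remove the principal value in the remaining cases.
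\end{remark}

\begin{thebibliography}{99}

\bibitem{ABR} Abedi, E., Bechtold, F., Rehmeier, M., Non-uniqueness of nonlinear Markov processes in the sense of McKean associated with parabolic PDEs, arXiv:2604.25851.

\bibitem{BGRR} Barbu, V., Grube, S., Rehmeier, M., R\"ockner, M., The Leibenson process, arXiv:2508.12979.

\bibitem{BRR} Barbu, V., Rehmeier, M., R\"ockner, M., $p$-Brownian motion and the $p$-Laplacian, arXiv:2409.18744.

\bibitem{BR20} Barbu, V., R\"ockner, M., From nonlinear Fokker--Planck equations to solutions of distribution dependent SDE, {\it Ann. Probab.}, 48 (2020), 1902--1920.

\bibitem{BR} Barbu, V., R\"ockner, M., Probabilistic representation of solutions to the parabolic $p$-Laplace equation, arXiv:2604.26719.

\bibitem{BC} B\'enilan, Ph., Crandall, M.G., Regularizing effects of homogeneous evolution equations, in {\it Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

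\bibitem{Bra} Braun, M., The radial part of $p$-Brownian motion, arXiv:2609.11558.

\bibitem{CC} Caffarelli, L.A., Cabr\'e, X., {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{DiB} DiBenedetto, E., {\it Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DF} DiBenedetto, E., Friedman, A., H\"older estimates for nonlinear degenerate parabolic systems, {\it J. Reine Angew. Math.}, 357 (1985), 1--22.

\bibitem{DH} DiBenedetto, E., Herrero, M.A., On the Cauchy problem and initial traces for a degenerate parabolic equation, {\it Trans. Amer. Math. Soc.}, 314 (1989), 187--224.

\bibitem{FPS} Feng, Y., Parviainen, M., Sarsa, S., On the second-order regularity of solutions to the parabolic $p$-Laplace equation, {\it J. Evol. Equ.}, 22 (2022), article 6.

\bibitem{Fig} Figalli, A., Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, {\it J. Funct. Anal.}, 254 (2008), 109--153.

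\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M., {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{KL} Kipnis, C., Landim, C., {\it Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{Lie} Lieberman, G.M., {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Mat} Matano, H., Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 29 (1982), 401--441.

\bibitem{McK} McKean, H.P., A class of Markov processes associated with nonlinear parabolic equations, {\it Proc. Nat. Acad. Sci. USA}, 56 (1966), 1907--1911.

\bibitem{OSS} Ok, J., Scilla, G., Stroffolini, B., Regularity theory for parabolic systems with Uhlenbeck structure, {\it J. Math. Pures Appl.}, 182 (2024); arXiv:2302.05649.

\bibitem{Tre} Trevisan, D., Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\it Electron. J. Probab.}, 21 (2016), no. 22.

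\bibitem{Vaz} V\'azquez, J.L., {\it Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\end{thebibliography}
\end{document}
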